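\documentclass[10pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand\A{\mathbb A}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\G{\mathbb G}
\newcommand\PP{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cO{\mathcal O}
\newcommand\cM{\mathcal M}
\newcommand\fD{\mathfrak D}
\newcommand\fT{\mathfrak T}
\newcommand\ev{\operatorname{ev}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\val{\operatorname{val}}
\newcommand\virt{\mathrm{virt}}
\newcommand\pt{\mathrm{pt}}
\newcommand\eps{\varepsilon}

\title{Refined floor diagrams in dimension three}
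\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bousseau proved that $q$-refined floor diagrams compute equivariant Gromov--Witten invariants of $S\times\A^1$ in all genera, where $S$ is $\PP^2$ or a Hirzebruch surface. We extend this correspondence to curves which are not confined to a surface. For every toric surface bundle over $\PP^1$, we express equivariant log Gromov--Witten invariants of all genera, degrees and contact orders as finite sums over floor diagrams drawn in the plane, with explicit $q$-refined multiplicities.

We deduce floor diagram formulas for all primary insertions on the product of a toric surface with $\PP^1$, and for the Gromov--Witten invariants of $\PP^3$ with point insertions in every genus.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

The floor diagrams of Brugall\'e and Mikhalkin \cite{BM07,BM08} turn the enumeration of curves in a Hirzebruch surface into an enumeration of weighted graphs drawn on a line. A vertex stands for a section of the ruling, an edge stands for a cover of a fiber, and the line is the tropicalization of the fiber. Block and G\"ottsche \cite{BG} replaced the weights by $q$-integers. Let $S$ be $\PP^2$ or a Hirzebruch surface, and put $q=e^{iu}$. Bousseau \cite[Theorem 5.12]{Bou21} showed that the resulting Laurent polynomials encode relative Gromov--Witten invariants of $S$ of all genera with one lambda class. Equivalently, they encode equivariant invariants of the $3$-fold $S\times\A^1$.

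Every connected curve in $S\times \A^1$ lies in a copy of $S$. Here we remove this restriction. We replace $S\times\A^1$ by a bundle $X\to\PP^1$ whose fiber is any smooth projective toric surface, and we count curves of any degree $h$ over $\PP^1$. The fiber now tropicalizes to a plane, so our floor diagrams are graphs drawn in $\R^2$. They have $h$ special vertices, the floors, which again stand for sections. Throughout the paper we write
\begin{equation}
q=e^{iu},\qquad s=(-i)(q^{\frac12}-q^{-\frac12})=2\sin(u/2).
\end{equation}

\begin{thm}\label{thm_intro}
Let $X$ be a toric surface bundle over $\PP^1$. Let $N_g$ be the equivariant genus $g$ log Gromov--Witten invariant counting curves of degree $h$ over $\PP^1$, with contact orders $\Delta$ along the fiberwise toric boundary, which meet any given number of points and curves in a fiber. Then
\[
\sum_{g\geq0}N_g\,u^{2g-2+|\Delta|}
=u^{-2h}\sum_{\fD}m_\fD(q)\,s^{2g_\fD-2+|\Delta|+2h}.
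\]
The sum is over a finite set of plane floor diagrams, $g_\fD$ is the first Betti number of $\fD$, and $m_\fD(q)\in\Q_{\geq0}[q^{\pm\frac12}]$ is the product \eqref{eq_mult}.
\end{thm}

The precise version is Theorem \ref{thm_main}. The case $h=0$ contains Bousseau's formula, in its logarithmic form, for floor diagrams of every genus (see \S\ref{sec_surfaces}). When $X$ is a product, we obtain the invariants with arbitrary equivariant primary insertions at the interior markings (Theorem \ref{thm_product}). When $X$ is Fano, we also obtain ordinary Gromov--Witten invariants (Proposition \ref{prop_abs}). For the blow-up of $\PP^3$ along a line, this gives the following.

\begin{thm}\label{thm_P3}
For every $d\geq1$, the Gromov--Witten invariants of $\PP^3$ satisfy
\[
\sum_{g\geq0}\langle \pt^{2d}\rangle^{\PP^3}_{g,d}\;u^{2g-2+4d}
=\frac1{(d!)^2}\sum_\fD m_\fD(q)\,s^{2g_\fD-2+4d}.
\]
The sum is over the plane floor diagrams through $2d$ points with $d$ floors of divergence $(1,1)$, $d$ ends of vector $(1,0)$ and $d$ ends of vector $(0,1)$.
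\end{thm}

\subsection{Structure of the proof of Theorem \ref{thm_intro}}

We degenerate the fiber of $X$ and leave the base alone. This writes $N_g$ as a sum over graphs in $\R^2$. Many of them are superabundant, and the dimension count at a single vertex, which suffices for surfaces, no longer determines which ones contribute.

We replace it by a global count. Cut the graph at its floors and at the point conditions. Each resulting piece without an end imposes one linear equation on the positions of the floors. Divisibility by the equivariant parameter shows that a contributing graph has at least $2h$ equations. After an infinitesimal break of the graph at its markings, these equations have independent right-hand sides. But the floors have at most $2h$ coordinates in total. Hence all floors have degree one and all pieces are trees, and the contribution of the graph factors into terms which we can evaluate. The evaluation uses two results of Bousseau, namely \cite[Theorem 4.4]{Bou21} and the case of rational tropical curves in \cite[Theorem 6]{Bou19}.

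\subsection{Earlier work}

Bousseau's theorem has been extended to floor diagrams relative to a conic by Arg\"uz--Bousseau \cite{AB} and Ding--Hu \cite{DH}, and to further $h$-transverse toric surfaces by Ding--Ni \cite{DN}. Blomme \cite{Blo} developed floor diagrams for ruled surfaces over an elliptic curve. These works concern curves in surfaces. In higher dimension, floor diagrams for rational curves appear in \cite{BM07}. Genus one is studied tropically by Cela--Koyama \cite{CK} and, using floor diagrams, by Koyama \cite{Koy}.

The closest result is Parker's correspondence theorem \cite{Par}, proved with exploded manifolds. It expresses the non-equivariant invariants of any toric $3$-fold relative to its toric boundary, and the absolute invariants of $\PP^3$, in all genera as sums over tropical curves in $\R^3$. The weight of a superabundant curve is defined there by a recursion through other space curves, with a new generic displacement of the edges at each stage. Theorem \ref{thm_intro} has no such recursion: the multiplicity is a single product, whose only non-elementary factors are refined counts of rational plane tropical curves. It is also equivariant, which is what allows it to contain the floor diagrams of positive genus on surfaces. For the relation between toric $3$-fold pairs and stable pairs, see Maulik--Ranganathan \cite{MR}.

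We borrow the displacement of edges from Parker (see also Wu \cite{Wu}), the Menelaus relation from Mikhalkin \cite{Mik17}, and the use of the logarithmic torus as a target from \cite{RW,RUK}.

\subsection{Scope}

We do not treat toric $3$-folds which are not bundles over $\PP^1$, apart from $\PP^3$. For non-trivial bundles we only allow insertions supported in a fiber. Finally, to decide whether a graph is a plane floor diagram one has to solve a linear system and check signs, whereas on a line it is enough to inspect a partial order.

\subsection{Plan of the paper}

Plane floor diagrams and their multiplicities are defined in \S\ref{sec_floor}. In \S\ref{sec_gw} we define the invariants and establish a degeneration formula and two vanishing results. The contribution of a floor diagram is computed in \S\ref{sec_key}, and Theorem \ref{thm_intro} is proved in \S\ref{sec_main}. In \S\ref{sec_products} we treat products and compare with \cite{Bou21}. Theorem \ref{thm_P3} is proved in \S\ref{sec_P3}.

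\section{Floor diagrams}\label{sec_floor}

\subsection{Toric surface bundles}\label{sec_data}

Let $F$ be a smooth projective toric surface over $\C$ with torus $T=(\C^*)^2$, and let $\kappa=(\kappa_1,\kappa_2)\in\Z^2$. The line bundles $\cO(\kappa_1)$ and $\cO(\kappa_2)$ define a $T$-torsor $P_\kappa$ on $\PP^1$. We call
\[
X=P_\kappa\times^TF\longrightarrow\PP^1
\]
a \emph{toric surface bundle}, and we write $\partial X$ for its fiberwise toric boundary. Let $\C^*$ act on $\PP^1$ with tangent weight $t$ at $0$. We lift the action to $P_\kappa$ so that it is trivial over $0$, and we identify the fiber of $X$ over $0$ with $F$.

We fix the following data.
\begin{itemize}
\item An integer $h\geq0$ and an ordered collection $\Delta$ of $|\Delta|$ non-zero vectors of $\Z^2$ with sum $h\kappa$. We assume $(h,|\Delta|)\neq(0,0)$.
\item Subvarieties $Z_1,\dots,Z_n$ of $F$, with $n\geq1$. Each $Z_j$ is either a point of $T$, or a smooth curve which is transverse to the toric boundary and avoids its nodes.
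\end{itemize}
If $Z_j$ is a curve, let $\Theta_j$ be the collection containing, for each boundary point of $Z_j$, the primitive generator of the corresponding ray of the fan. Equal vectors count as distinct members of $\Theta_j$. Let $c_j\in\{1,2\}$ be the codimension of $Z_j$ in $F$, and put
\begin{equation}\label{eq_k}
k=\sum_{j=1}^nc_j-|\Delta|-2h .
\end{equation}

\subsection{Types and realizations}

\begin{defn}
A \emph{type} $\Gamma$ is a finite connected graph with $|\Delta|$ labelled unbounded edges, called \emph{ends}, together with:
\begin{itemize}
\item[(i)] a non-zero vector $v_{V,E}\in\Z^2$ for every flag $(V,E)$, such that the two flags of a bounded edge have opposite vectors and the vectors of the ends form $\Delta$;
\item[(ii)] integers $g_V,h_V\geq0$ for every vertex $V$, with $\sum_Vh_V=h$ and $\sum_Ev_{V,E}=h_V\kappa$;
\item[(iii)] for every $1\leq j\leq n$, a vertex $V_j$, said to carry the \emph{marking} $j$, and also a member $\theta_j$ of $\Theta_j$ if $Z_j$ is a curve.
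\end{itemize}
A vertex with $g_V=h_V=0$ must have at least three flags and markings in total. We write $g_\Gamma$ for the first Betti number of $\Gamma$, and call $g_\Gamma+\sum_Vg_V$ the \emph{total genus}.
\end{defn}

The sum $\sum_Ev_{V,E}$ is the \emph{divergence} of $V$. A \emph{floor} is a vertex with $h_V>0$. Every other vertex has valence at least $2$. A vertex is \emph{simple} if it is bivalent, carries exactly one marking, and has $g_V=h_V=0$. If $V_j$ is simple, its two flags have vectors $\pm v_j$, where we take $v_j$ to be lexicographically positive. A type is \emph{regular} if every marked vertex is a floor or is simple.

\begin{defn}
Let $p,\eps\in(\R^2)^n$, and let $\phi$ be a map from the vertices of $\Gamma$ to $\R^2$. Put $a_{V,E}=\phi(V)+\eps_j$ if $V=V_j$ is simple and $v_{V,E}=v_j$. Put $a_{V,E}=\phi(V)$ for all other flags. We say that $\phi$ \emph{realizes} $\Gamma$ at $(p,\eps)$ if:
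\begin{itemize}
\item[(i)] $a_{V',E}-a_{V,E}=\ell_E\,v_{V,E}$ for some $\ell_E>0$, whenever $E$ joins $V$ and $V'$;
\item[(ii)] $\phi(V_j)=p_j$ if $Z_j$ is a point, and $\phi(V_j)\in p_j+\R_{>0}\theta_j$ if $Z_j$ is a curve.
\end{itemize}
\end{defn}

Thus a realization is a plane tropical curve which is allowed to be unbalanced at the floors, and which is broken by $\eps_j$ at each simple vertex $V_j$. The linear part of the equations above is the map
\[
A_\Gamma\colon\phi\longmapsto\Big(\big(\det(v_{V,E},\phi(V')-\phi(V))\big)_E,\ \big(\phi(V_j)\big)_{c_j=2},\ \big(\det(\theta_j,\phi(V_j))\big)_{c_j=1}\Big).
\]
We call $\Gamma$ \emph{rigid} if $A_\Gamma$ is injective. We call it \emph{movable} if the image of $A_\Gamma$ contains every vector whose edge components vanish.

From now on we fix $(p,\eps)$ whose $4n$ coordinates are linearly independent over $\Q$. No proper rational subspace contains $p$, so every type realized at $(p,0)$ is movable.

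\subsection{Floor diagrams in the plane}

The \emph{walls} of a type $\Gamma$ are the connected components of the topological space obtained by deleting the floors. For a wall $W$, let $g_W$ be its first Betti number and $n_W$ its number of markings. The wall is \emph{marked} if $n_W>0$. Put
\[
e(\Gamma)=\sum_{W\text{ marked}}(n_W-1+g_W).
\]

Suppose that $\Gamma$ is regular. Delete from the walls the vertices $V_j$ for which $Z_j$ is a point. The remaining components are the \emph{pieces} of $\Gamma$. A piece is \emph{closed} if it contains no end. The \emph{floor forms} of $\Gamma$ are the following linear forms in the positions $\phi(V)$ of the floors:
\begin{itemize}
\item for each closed piece $P$ of a marked wall, the form
\begin{equation}\label{eq_LP}
L_P=\sum_{V\text{ floor}}\ \sum_{E\subset P}\det(v_{V,E},\phi(V));
\end{equation}
\item for each marking $j$ on a floor, the two coordinates of $\phi(V_j)$ if $c_j=2$, and the form $\det(\theta_j,\phi(V_j))$ if $c_j=1$.
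\end{itemize}

\begin{lem}\label{lem_count}
A regular type $\Gamma$ has at least $2h+k-e(\Gamma)$ floor forms. Equality holds if and only if every end lies in a marked wall and every piece of a marked wall is a tree with at most one end.
\end{lem}

\begin{proof}
Deleting a bivalent vertex raises the Euler characteristic by one. So a marked wall $W$ with $n'_W$ point conditions has at least
\[
1-g_W+n'_W=\sum_{V_j\in W}c_j-(n_W-1+g_W)
\]
pieces, with equality exactly when they are all trees. In total, at most $|\Delta|$ of these pieces contain an end. Sum over $W$, add the forms given by the markings on floors, and use \eqref{eq_k}.
\end{proof}

\begin{lem}\label{lem_menelaus}
Let $\phi$ realize a regular type at $(p,\delta\eps)$, with $\delta\in\Q_{>0}$. Then the values of the floor forms at $\phi$ are linearly independent over $\Q$. If $P$ is an unmarked wall without ends, then the expression \eqref{eq_LP} vanishes at $\phi$.
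\end{lem}

\begin{proof}
Call $\det(v_{V,E},a_{V,E})$ the moment of the flag $(V,E)$. The two moments of a bounded edge are opposite. The moments at an unmarked vertex of a wall sum to $0$, and those at a simple vertex $V_j$ sum to $\det(v_j,\delta\eps_j)$.

Add these relations over a closed piece $P$. We find that $-L_P(\phi)$ is a sum of numbers of two kinds. There is a term $\det(v_j,\delta\eps_j)$ for each simple vertex $V_j$ inside $P$. There is a term $\det(v_j,p_j+\delta\eps_j)$ or $-\det(v_j,p_j)$ for each flag of $P$ at a deleted simple vertex $V_j$. The sum is empty exactly when $P$ is an unmarked wall.

All these numbers, together with the values of the forms given by markings on floors, are linearly independent over $\Q$. Each of them occurs in at most one floor form. This proves the lemma.
\end{proof}

\begin{defn}\label{def_diagram}
A \emph{plane floor diagram} is a rigid regular type $\fD$, with all $g_V=0$, such that:
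\begin{itemize}
\item[(i)] every floor has $h_V=1$;
\item[(ii)] every wall is marked, and every piece is a tree with at most one end;
\item[(iii)] there are exactly $2h$ floor forms;
\item[(iv)] $\fD$ is realized at $(p,\delta\eps)$ for all sufficiently small $\delta>0$.
\end{itemize}
\end{defn}

By Lemma \ref{lem_count}, a plane floor diagram has $e(\fD)=k$. Its floor forms are the rows of a $2h\times2h$ integer matrix $L_\fD$, and $\det L_\fD\neq0$ by Lemma \ref{lem_menelaus}. If $h=0$ we put $\det L_\fD=1$.

Since $\fD$ is rigid, its realization at $(p,\delta\eps)$ is unique and has the form $\phi_0+\delta\phi_1$. Let $\overline\fD$ be the type obtained by contracting the edges whose length tends to $0$ with $\delta$. Whenever we contract edges, we add up the degrees $h_V$ and preserve the total genus.

\begin{lem}\label{lem_limit}
No edge at a simple vertex of $\fD$ is contracted in $\overline\fD$. The type $\overline\fD$ is rigid and regular, and $\phi_0$ realizes it at $(p,0)$. There are finitely many plane floor diagrams.
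\end{lem}

\begin{proof}
The linear equations of $\fD$ have the solution $\phi_0$ at $(p,0)$. Hence they have a unique solution at $(p',0)$ for every $p'$, and each $\ell_E$ is a rational linear form in $p'$. Suppose that $E$ is incident to a simple vertex $V_j$. Sliding $V_j$ and $p_j$ in the direction $v_j$ changes $\ell_E$. So this form is non-zero, and it does not vanish at $p$. In the same way, moving $p_j$ in the direction $\theta_j$ shows that $\phi_0(V_j)\neq p_j$ when $Z_j$ is a curve. Thus $\overline\fD$ is regular and is realized by $\phi_0$. It is rigid because $\ker A_{\overline\fD}$ injects into $\ker A_\fD$.

If $\kappa\neq0$, attach a ray of vector $-\kappa$ to every floor of $\fD$. Then $\phi_0$ gives a balanced tropical curve of fixed degree, so the vectors $v_j$ are bounded. Now take $\delta>0$, cut $\fD$ at its simple vertices, and prolong the cut edges to infinity. We get a balanced tropical curve, possibly disconnected, of bounded degree and with no contracted edge. Its Newton polygon bounds the vectors and the valences. It also bounds the number of vertices whose edges are not all parallel, since each takes up area at least $\frac12$. By rigidity, every unmarked vertex of a wall is of this kind. There are at most $h+n$ other vertices.
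\end{proof}

\subsection{$q$-refined multiplicities}

We write $[m]_q=(q^{m/2}-q^{-m/2})/(q^{1/2}-q^{-1/2})$, and $|v|$ for the divisibility of $v\in\Z^2$.

Let $V$ be an unmarked vertex of a wall. Choose general real numbers $b_E$ with sum zero, one for each edge at $V$. Consider the rational trivalent plane tropical curves with one end of vector $v_{V,E}$ on the line $\det(v_{V,E},\cdot)=b_E$ for each $E$. Let $B_V(q)$ be their number, counted with the Block--G\"ottsche multiplicity $\prod[\,|\det(v,v')|\,]_q$. Here the product is over the vertices of the tropical curve, and $v,v'$ are two of the three vectors at the vertex. These are the counts which appear in the refined tropical vertex \cite{GPS,FS}. They do not depend on the $b_E$, for instance by \eqref{eq_wall} below. If $V$ is trivalent, then $B_V(q)$ is a single $q$-integer.

\begin{defn}
The \emph{$q$-refined multiplicity} of a plane floor diagram is
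\begin{equation}\label{eq_mult}
m_\fD(q)=\frac{|\det L_\fD|}{|\Aut\fD|}
\prod_{\substack{(V,E)\\ V\text{ floor}}}\frac{[\,|v_{V,E}|\,]_q}{|v_{V,E}|}
\prod_{\substack{V\text{ unmarked}\\ h_V=0}}B_V(q)
\prod_{\substack{V_j\text{ simple}\\ c_j=1}}|\det(\theta_j,v_j)| .
\end{equation}
Automorphisms preserve all decorations, including the labels of the ends.
\end{defn}

\begin{ex}
Take $h=1$, $\kappa=(2,0)$, $\Delta=((1,1),(1,-1))$ and two point conditions. If $p_2-p_1$ is nearly vertical, there is one diagram. Its floor emits two rays, each passing through one of the points, and its multiplicity is $|\det L_\fD|=2$.

If $p_2-p_1$ lies in the cone spanned by $(1,0)$ and $(1,1)$, there are two diagrams. In both, the floor is at $p_1$ and is joined horizontally to an unmarked vertex which emits the two rays. The junction is either one edge of vector $(2,0)$, with multiplicity $\frac12[2]_q^2$, or two edges of vector $(1,0)$, with multiplicity $\frac12$ and $g_\fD=1$. As Theorem \ref{thm_intro} requires,
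\[
\tfrac12[2]_q^2+\tfrac12s^2=\tfrac12(q+2+q^{-1})+\tfrac12(2-q-q^{-1})=2 .
\]
So, in contrast with the case of surfaces, the count of diagrams of a fixed genus is not an invariant.
\end{ex}

\section{Log Gromov--Witten theory}\label{sec_gw}

\subsection{The invariants}

Give $X$ the divisorial log structure of $\partial X$. Let $\overline M_{g,n}(X,h,\Delta)$ be the moduli stack of genus $g$ stable log maps \cite{AC,GS} of degree $h$ over $\PP^1$, with $|\Delta|$ labelled markings of contact orders $\Delta$ and with $n$ interior markings. Its virtual dimension is $2h+|\Delta|+n$. The subvariety $Z_j\subset X$ is $\C^*$-invariant of codimension $c_j+1$. We can therefore define $N_g\in\Q$ by the equivariant integral
\begin{equation}\label{eq_N}
\int_{[\overline M_{g,n}(X,h,\Delta)]^\virt}\prod_{j=1}^n\ev_j^*[Z_j]=N_g\,t^k .
\end{equation}
It vanishes for $k<0$, and it is a non-equivariant invariant for $k=0$.

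\subsection{The number attached to a type}\label{sec_I}

Let $\G_{\log}$ be the functor $S\mapsto\Gamma(S,M_S^{\mathrm{gp}})$ on fine saturated log schemes. Put $T_{\log}=\G_{\log}^2$ and $X_{\log}=P_\kappa\times^TT_{\log}$. Then $X\to X_{\log}$ is a log modification. A log map to $X_{\log}$ is called stable if its composition with the projection to $\PP^1$ is stable. The moduli stacks for $X$ and $X_{\log}$ differ by a subdivision of their tropical data and have the same obstruction theory, so they define the same numbers \cite{AW,RW,RUK}. All fiber products below are fine and saturated.

Let $\Gamma$ be a type. For a vertex $V$, let $M_V$ be the stack of stable log maps $f_V$ to $X_{\log}$ with genus $g_V$, degree $h_V$, contact orders $v_{V,E}$, and the interior markings carried by $V$. The group $T_{\log}$ acts freely on $M_V$. The quotient $R_V$ is a proper Deligne--Mumford stack with a virtual class. It is the locus, over the moduli stack of stable maps $f$ to $\PP^1$, where $f^*P_\kappa$ becomes trivial after twisting by a piecewise linear function with the given slopes at the markings \cite{MW,RUK}.

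Every flag and every marking has an evaluation $x_{V,E}$ or $x_j$ in $\PP^1$. For $v\in\Z^2$, let $\chi^v$ be the character $\det(v,\cdot)$ of $T$. The section $\chi^{v_{V,E}}(f_V)$ has order zero at the flag $(V,E)$, so it has a value $\mu_{V,E}$ there. On $\prod_VM_V$ we first impose the \emph{base equations}
\begin{equation}\label{eq_base}
x_{V,E}=x_{V',E}\quad(E\text{ bounded}),\qquad x_j=0\quad(1\leq j\leq n),
\end{equation}
and then the \emph{torus equations}
\begin{equation}\label{eq_torus}
\mu_{V,E}\,\mu_{V',E}=1,\qquad \ev_j=1\ \ (c_j=2),\qquad \chi^{\theta_j}(\ev_j)=1\ \ (c_j=1).
\end{equation}
Once \eqref{eq_base} holds, the left-hand sides of \eqref{eq_torus} are $\C^*$-invariant functions with values in $\G_{\log}$ or $T_{\log}$. The torus $\prod_VT$ acts on them through $A_\Gamma$, up to signs.

If $\Gamma$ is rigid, the equations cut out a proper Deligne--Mumford stack of virtual dimension $-k$. Let
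\[
I(\Gamma)\in\Q\,t^k
\]
be the equivariant degree of its virtual class. If $\Gamma$ is not rigid, put $I(\Gamma)=0$.

For rigid $\Gamma$ this is an ordinary intersection number. Use the target $X$ at each vertex and impose \eqref{eq_base} by Gysin pullback. Then pass to a log modification on which each scalar function in \eqref{eq_torus} becomes a morphism to $\PP^1$, and intersect with the pullbacks of the point $1$. We will use three rules for such degrees.

\begin{lem}\label{lem_rules}
Consider a system of torus equations $\chi_1=\dots=\chi_m=1$ as above.
\begin{itemize}
\item[(i)] Its degree depends only on the tropicalizations of the $\chi_i$. Replacing the $\chi_i$ by monomials in them, with non-singular exponent matrix $B$, multiplies the degree by $|\det B|$.
\item[(ii)] Suppose that a subtorus $K\subset\prod_VT$ acts on $\chi_1,\dots,\chi_r$ through an isogeny $K\to(\C^*)^r$ of degree $D$, and fixes the other $\chi_i$. Then the degree is $D$ times that of $\{\chi_{r+1}=\dots=\chi_m=1\}/K_{\log}$.
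\item[(iii)] Work non-equivariantly. Suppose that the ambient stack is a product $Y\times Y'$, where $Y$ carries a cycle of dimension $r$. Suppose that $Y$ enters exactly $r$ equations, of the form $\chi_i\chi'_i=1$ with $\chi_i$ defined on $Y$ and $\chi'_i$ on $Y'$. Then the degree is the product of the degree of $\{\chi_1=\dots=\chi_r=1\}$ on $Y$ and the degree of the other equations on $Y'$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The points $1$ and $0$ of $\PP^1$ are rationally equivalent. The pullback of $0$ is the divisor class attached to the piecewise linear function $\max(0,\overline\chi_i)$, where $\overline\chi_i$ is the tropicalization. This gives the first claim. The monomial system cuts out the preimage of $|\det B|$ points of $(\C^*)^m$, and by the first claim they all contribute equally.

(ii) The locus of all the equations maps to the quotient by a base change of $K_{\log}\to\G_{\log}^r$. This is a Kummer log \'etale cover of degree $D$.

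(iii) The map $(\chi_1,\dots,\chi_r)$ pushes the cycle on $Y$ to a multiple of the fundamental class of any toric compactification of $(\C^*)^r$. The multiple is the degree of a fiber. After log modifications and root constructions the map is integral and saturated \cite{AK}. Fine saturated base change is then ordinary base change, and the projection formula applies.
\end{proof}

\subsection{The degeneration formula}

A \emph{refinement} of $\Gamma$ is a type $\Gamma'$ with a set of \emph{new} edges, together with an identification of their contraction with $\Gamma$. A \emph{displacement} $\eta$ assigns a vector $\eta_{V,E}\in\R^2$ to each flag of $\Gamma$. An \emph{$\eta$-solution} of $\Gamma'$ is a map $\psi$ from its vertices to $\R^2$ such that:
\begin{itemize}
\item $\psi(V')-\psi(V)\in\R_{>0}\,v_{V,E}$ for each new edge $E$;
\item $\psi(V')+\eta_{V',E}-\psi(V)-\eta_{V,E}\in\R\,v_{V,E}$ for each other bounded edge $E$;
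\item $\psi(V_j)=0$ if $c_j=2$, and $\psi(V_j)\in\R\,\theta_j$ if $c_j=1$.
\end{itemize}

The next statement is the form of the log degeneration formula \cite{ACGS,Ran} that we need. Part (ii) is an algebraic version of Parker's gluing formula \cite{Par}; related splitting formulas are proved in \cite{Wu,HHS}. We include the argument, which is simpler than usual because the target is $X_{\log}$.

\begin{prop}\label{prop_deg}
\begin{itemize}
\item[(i)] We have $N_g\,t^k=\sum_\Gamma I(\Gamma)/|\Aut\Gamma|$, where the sum is over the types of total genus $g$ realized at $(p,0)$.
\item[(ii)] For a rigid type $\Gamma$ and any displacement $\eta$, we have $I(\Gamma)=\sum_{\Gamma'}I(\Gamma')/|\Aut(\Gamma'/\Gamma)|$, where the sum is over the refinements which have an $\eta$-solution.
\end{itemize}
\end{prop}

\begin{proof}
We begin with (ii). Only finitely many refinements have a solution for some $\eta$. Indeed, stability bounds the graph, and each coordinate of the vectors of the new edges is a flow with bounded sources and no oriented cycle. Having a solution is a rational polyhedral condition on $\eta$. So we may take $\eta$ rational. After scaling, we may assume that $\eta$ is integral, and that the solutions of the rigid refinements have integral positions and integral lengths of new edges.

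\emph{The family.} Give $\A^1=\operatorname{Spec}\C[\tau]$ its toric log structure. In \eqref{eq_torus}, multiply each $\mu_{V,E}$ by $\tau^{\det(v_{V,E},\eta_{V,E})}$. We obtain a proper family $\cM\to\A^1$ whose fiber over $1$ has degree $I(\Gamma)$.

The tropical data of a point of $\cM$ consist of tropical curves mapping to $\R^2$ and a number $\overline\tau\geq0$, subject to the tropicalized equations. They form a complex of cones, which are strictly convex because $\Gamma$ is rigid. This complex defines a stack $\fT$ which is log \'etale over the product of $\A^1$ with the stacks of prestable curves of the vertices. The map $\cM\to\fT$ is strict, and the virtual class is the virtual pullback of $[\fT]$.

Since $\fT$ is log smooth over $\A^1$, its fiber over $0$ is the sum of the divisors $\fT_\rho$ attached to the rays $\rho$ on which $\overline\tau>0$, as in \cite{ACGS}. The multiplicities are $1$ by our scaling. On such a ray no edge has vector $0$, since the length of that edge could be varied freely. So these rays correspond to the rigid refinements $\Gamma'$ with an $\eta$-solution $\psi$. It remains to show that the part $\cM_\rho$ of $\cM$ over $\fT_\rho$ has degree $I(\Gamma')/|\Aut(\Gamma'/\Gamma)|$.

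\emph{Splitting.} Label the nodes which correspond to the new edges. This is a cover of degree $|\Aut(\Gamma'/\Gamma)|$. Normalize the curves at these nodes. Near a node with smoothing parameter $\nu$, a section of $M^{\mathrm{gp}}\otimes\Z^2$ of slope $v$ is the same as a pair of sections on the two marked branches, of orders $v$ and $-v$, whose leading coefficients differ by $\nu^{v}$. No positivity condition is involved. Hence the restrictions $f_V$ to the parts of the curve indexed by the vertices of $\Gamma'$ are again log maps to $X_{\log}$.

Multiply $f_V$ by $\tau^{-\psi(V)}$, and write the smoothing parameter of a new edge $E$ as $\tau^{\ell_E}\sigma_E$. The tropicalizations of the rescaled data vanish on $\rho$, so these data are defined over the log structure given by the star of $\rho$. They satisfy \eqref{eq_base} for $\Gamma'$, and they satisfy \eqref{eq_torus} at the old edges and at the markings. At a new edge, the two leading coefficients differ by $\sigma_E^{v_{V,E}}$. Conversely, rescaling and gluing such data gives a point of $\cM_\rho$.

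The condition at a new edge amounts to the torus equation for the primitive vector $v_{V,E}/|v_{V,E}|$, together with the choice of a root of order $|v_{V,E}|$. By Lemma \ref{lem_rules}(i), it has the same degree as the equation $\mu_{V,E}\mu_{V',E}=1$. Finally, the normalization sequence compares the obstruction theories. It contributes the rank $3$ space $T^{\log}_X$ at each new node. The direction $v_{V,E}$ in this space is cancelled by the parameter $\sigma_E$ of $\fT_\rho$, and the quotient is the normal space to the base equation and the torus equation of $E$. This proves (ii).

\emph{Proof of (i).} Give $Z_j$ the log structure induced from $F$. Apply the same argument to the family of maps $f$ and points $z_j\in Z_j$ with $x_j=0$ and $\ev_j=\tau^{p_j}z_j$. As before, $p$ is first replaced by an integral configuration with the same combinatorial types of solutions. The fiber over $1$ has degree \eqref{eq_N}.

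When $Z_j$ is a curve, the tropical data now include a point of the tropicalization of $Z_j$, which is a union of rays indexed by $\Theta_j$. Suppose that, for a ray $\rho$, this point is at distance $\ell>0$ along the ray of $\theta_j$. Write the local coordinate of $z_j$ as $\tau^\ell\sigma$. After rescaling, the condition becomes $\ev_j=\sigma^{\theta_j}$ up to a constant. As $\theta_j$ is primitive, this is the last equation of \eqref{eq_torus} up to a constant.

Suppose instead that the point is the vertex of the tropicalization. Then the two equations $\ev_j=z_j$ remain, with $z_j$ varying in $Z_j$. The corresponding linear system is solvable for generic $p$, hence for all $p$. So Lemma \ref{lem_rules}(ii) applies to these two equations. The resulting quotient is a product with the curve $Z_j$, and therefore has degree $0$.
\end{proof}

\subsection{Two vanishing results}

\begin{lem}\label{lem_excess}
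If $I(\Gamma)\neq0$, then $e(\Gamma)\leq k$.
\end{lem}

\begin{proof}
If $h_V=0$, then $f_V$ lies over a single point $x_V\in\PP^1$. Let $W$ be a marked wall with $r$ vertices. Its markings, and the edges joining two of its vertices, give $n_W+r-1+g_W$ base equations. They are equivalent to the $r$ equations $x_V=0$. The excess bundle is a sum of $n_W-1+g_W$ copies of $T_0\PP^1$. Therefore
\begin{equation}\label{eq_reduced}
I(\Gamma)=t^{e(\Gamma)}I'(\Gamma),
\end{equation}
where $I'(\Gamma)$ is defined using the equations $x_V=0$ on the marked walls. By properness, $I'(\Gamma)\in\Q[t]$.
\end{proof}

\begin{lem}\label{lem_regular}
If $\Gamma$ is movable and $I(\Gamma)\neq0$, then $\Gamma$ is regular.
\end{lem}

\begin{proof}
Suppose that $V=V_j$ has $h_V=0$ and is not simple. Then $V$ remains stable when the marking $j$ is forgotten. As $\Gamma$ is rigid and movable, Lemma \ref{lem_rules}(ii) applies to the $c_j$ torus equations of this marking. In the resulting quotient $Y$, the only condition left at $j$ is $x_V=0$, and it does not involve the position of the marking on the curve. So $Y$ is a universal curve over the analogous stack without the marking $j$, and its virtual class is a flat pullback. Its degree is $0$.
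\end{proof}

\section{The key calculation}\label{sec_key}

\subsection{Vertices of walls}

Let $V$ be an unmarked vertex with $h_V=0$ whose edges are not all parallel. Impose $x_V=0$ and set $t=0$. We obtain the stack of log maps to $F$, with its virtual class capped by $(-1)^{g_V}\lambda_{g_V}$. This cycle has dimension $\val V-1$. Let $B_{V,g_V}$ be the degree of the equations $\mu_{V,E}=1$, imposed at all flags but one.

By \cite[Theorem 6]{Bou19}, the generating series of these lambda class invariants, with all contact points but one fixed on the boundary of $F$, equals $B_V(q)s^{\val V-2}$ divided by the contact orders of the fixed points. By Lemma \ref{lem_rules}(i), the equation $\mu_{V,E}=1$ counts $|v_{V,E}|$ times the condition of fixing the contact point. Hence
\begin{equation}\label{eq_wall}
\sum_{g\geq0}B_{V,g}\,u^{2g-2+\val V}=B_V(q)\,s^{\val V-2}.
\end{equation}

\subsection{Floors}

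Let $v_1,\dots,v_r$ be non-zero vectors. Let $R_g(v_1,\dots,v_r)$ be the stack $R_V$ of a vertex with $h_V=1$, genus $g$ and these contact orders, for the bundle with $\kappa=\sum_iv_i$. Its virtual dimension is $r$. Define the non-equivariant series
\[
\Phi(v_1,\dots,v_r)=\sum_{g\geq0}u^{2g}\int_{[R_g(v_1,\dots,v_r)]^\virt}\prod_{i=1}^rx_i^*[\pt].
\]

\begin{prop}\label{prop_floor}
We have
\[
\Phi(v_1,\dots,v_r)=\prod_{i=1}^r\frac{s}{u}\,\frac{[\,|v_i|\,]_q}{|v_i|}.
\]
\end{prop}

\begin{proof}
A factor of $T$ in which all contact orders vanish contributes the obstruction class $(-1)^g\lambda_g$. Since $\lambda_g^2=0$ for $g>0$, we get $\Phi(\emptyset)=1$.

Let $r=1$. By $GL_2(\Z)$-invariance we may take $v_1=(0,w)$ with $w>0$. The first factor of $T$ contributes $(-1)^g\lambda_g$. The second gives rubber maps to the Hirzebruch surface $\F_w$, with one fixed contact point of order $w$. Add an interior marking with a point condition. This rigidifies the rubber, and by the divisor equation it does not change the number. By the comparison of log and relative theories \cite{AMW}, we obtain the invariant denoted $N_{g,\mathrm{rel}}^{\emptyset(w)\emptyset\emptyset}$ in \cite{Bou21}. According to \cite[Theorem 4.4]{Bou21},
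\[
\sum_{g\geq0}N_{g,\mathrm{rel}}^{\emptyset(w)\emptyset\emptyset}\,u^{2g-1}=u^{-2}\,\frac{2\sin(wu/2)}{w}.
\]
This is the claim for $r=1$.

Now split the vectors into two groups $\mathbf v'$ and $\mathbf v''$. Degenerate the base to a union of two lines, and put the point conditions of one group on each line. Extend $P_\kappa$ so that its degree on each line is the sum of the corresponding group. Apply Li's formula \cite{Li} to the underlying maps of degree one to the base. Each term is a curve with two connected parts joined at a single node.

By the choice of degrees, the piecewise linear function has slope $0$ at this node. As the node is separating, the twisted torsor is trivial if and only if it is trivial on both parts, and the obstruction space $H^1(\cO)^{\oplus2}$ is the direct sum of those of the parts. So the rubber stack and its virtual class are products. Summing over the genera gives
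\[
\Phi(\mathbf v',\mathbf v'')=\Psi(\mathbf v')\,\Psi(\mathbf v''),
\]
where $\Psi$ is defined like $\Phi$ with the base taken relative to one point. This also holds when a group is empty. Therefore $\Phi(\mathbf v',\mathbf v'')\Phi(\emptyset)=\Phi(\mathbf v')\Phi(\mathbf v'')$, and the result follows by induction on $r$.
\end{proof}

\subsection{The contribution of a floor diagram}

Let $\fD$ be a plane floor diagram. For an assignment $\mathbf g=(g_V)$ of genera to its non-simple vertices, write $\fD_{\mathbf g}$ for the resulting type and $g(\mathbf g)$ for its total genus.

\begin{thm}\label{thm_key}
We have
\[
\frac1{|\Aut\fD|}\sum_{\mathbf g}I(\fD_{\mathbf g})\,u^{2g(\mathbf g)-2+|\Delta|}
=t^k\,u^{-2h}\,m_\fD(q)\,s^{2g_\fD-2+|\Delta|+2h}.
\]
\end{thm}

\begin{proof}
Since $e(\fD)=k$, the factor $I'$ in \eqref{eq_reduced} is a rational number, and we may compute it at $t=0$. Every edge lies in a marked wall. So the base equations say that all flags and markings lie over $0$, and the stack which they cut out is a product over the vertices. It remains to impose the torus equations.

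Orient each piece with an end towards that end. In each closed piece $P$, choose a flag $(V_0,E_0)$ at a deleted vertex and orient $P$ towards it. Replace the equation of $E_0$ by the product of the equations of all edges of $P$. This change is unimodular. For a vertex $V$ inside $P$, the function $\prod_E\mu_{V,E}$ has tropicalization zero, because the moments of the ends of a balanced tropical curve sum to zero. By Lemma \ref{lem_rules}(i), we may therefore replace the equation of $E_0$ by
\begin{equation}\label{eq_piece}
\prod_{V\text{ deleted}}\ \prod_{E\subset P}\mu_{V,E}=1 .
\end{equation}

Every piece is a tree, so each vertex inside it has exactly one outgoing edge. We remove these vertices one at a time, starting from the root. When we reach $V$, the function $\mu_{V,E}$ of its outgoing edge occurs in no remaining equation, so Lemma \ref{lem_rules}(iii) applies. If $V$ is unmarked, it enters only the equations of its $\val V-1$ incoming edges, and it gives the factor $B_{V,g_V}$. If $V=V_j$ is simple with $c_j=1$, its stack is $T_{\log}$. It enters two equations, through $\chi^{\theta_j}$ and $\chi^{\pm v_j}$, and it gives the factor $|\det(\theta_j,v_j)|$.

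A simple vertex with $c_j=2$ is cut down to a reduced point by $\ev_j=1$. We are left with the floors and $2h$ equations, namely \eqref{eq_piece} and the equations of the markings on floors. The torus $T^h$ acts on these through $L_\fD$. Lemma \ref{lem_rules}(ii) gives the factor $|\det L_\fD|$, times the product over the floors of the degree of $R_V$ with all flags and markings over $0$. The markings can be forgotten by the divisor equation, since $h_V=1$.

Now sum over $\mathbf g$, using
\[
2g(\mathbf g)-2+|\Delta|=\sum_V(2g_V-2+\val V).
\]
By \eqref{eq_wall}, an unmarked vertex of a wall gives $B_V(q)s^{\val V-2}$. By Proposition \ref{prop_floor}, a floor gives
\[
u^{-2}s^{\val V}\prod_E\frac{[\,|v_{V,E}|\,]_q}{|v_{V,E}|}.
\]
The total exponent of $s$ is $\sum_V(\val V-2)+2h=2g_\fD-2+|\Delta|+2h$.
\end{proof}

\section{Main result: plane floor diagrams from degeneration}\label{sec_main}

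\subsection{Dimension constraints}

\begin{prop}\label{prop_shape}
Let $\Gamma$ be a regular type with $I(\Gamma)\neq0$ which is realized at $(p,\delta\eps)$ for all small $\delta>0$. Then $\Gamma=\fD_{\mathbf g}$ for a plane floor diagram $\fD$ and some $\mathbf g$.
\end{prop}

\begin{proof}
Take a realization $\phi$ with $\delta$ rational. Let $h'\leq h$ be the number of floors and $r$ the number of floor forms. The values of these forms lie in the $\Q$-span of the $2h'$ coordinates of the floors, and they are independent by Lemma \ref{lem_menelaus}. Together with Lemmas \ref{lem_count} and \ref{lem_excess}, this gives
\[
2h\ \geq\ 2h'\ \geq\ r\ \geq\ 2h+k-e(\Gamma)\ \geq\ 2h .
\]
So equality holds throughout. Every floor has $h_V=1$, there are $2h$ floor forms, and the coordinates of the floors are linearly independent over $\Q$. By Lemma \ref{lem_count}, all ends lie in marked walls, and all pieces of marked walls are trees with at most one end.

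It remains to exclude an unmarked wall $W$. Such a wall has no end. For each floor $V$, let $\gamma_V$ be the sum of the vectors $v_{V,E}$ with $E\subset W$. Lemma \ref{lem_menelaus} gives $\sum_V\det(\gamma_V,\phi(V))=0$. By the independence of the coordinates, all $\gamma_V$ vanish. The closure of $W$ is then a compact graph in the plane, with no contracted edge, which is balanced at every vertex. This is impossible at an extreme point of its convex hull.
\end{proof}

\subsection{Main result}

\begin{thm}\label{thm_main}
Let $X$, $h$, $\Delta$ and $Z_1,\dots,Z_n$ be as in \S\ref{sec_data}, and let $N_g$ be defined by \eqref{eq_N}. Then, for $q=e^{iu}$,
\[
\sum_{g\geq0}N_g\,u^{2g-2+|\Delta|}
=u^{-2h}\sum_\fD m_\fD(q)\left((-i)(q^{\frac12}-q^{-\frac12})\right)^{2g_\fD-2+|\Delta|+2h},
\]
where the sum is over the isomorphism classes of plane floor diagrams. In particular, the right-hand side does not depend on $(p,\eps)$.
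\end{thm}

\begin{proof}
By Proposition \ref{prop_deg}(i) and Lemma \ref{lem_regular}, $N_gt^k$ is the sum of $I(\Gamma)/|\Aut\Gamma|$ over the rigid regular types $\Gamma$ of total genus $g$ which have a realization $\phi_0$ at $(p,0)$. For each of them, let $\eta$ be the displacement equal to $\eps_j$ on the flag of vector $v_j$ of each simple vertex $V_j$, and equal to $0$ elsewhere. Proposition \ref{prop_deg}(ii) gives
\begin{equation}\label{eq_double}
N_g\,t^k=\sum_\Gamma\sum_{\Gamma'}\frac{I(\Gamma')}{|\Aut\Gamma|\,|\Aut(\Gamma'/\Gamma)|}.
\end{equation}

Consider a term with $I(\Gamma')\neq0$, and let $\psi$ be its $\eta$-solution. The type $\Gamma$ is movable. Pulling back maps from the vertices of $\Gamma$ shows that $\Gamma'$ is movable too. So $\Gamma'$ is regular by Lemma \ref{lem_regular}.

We claim that $\Gamma$ and $\Gamma'$ have the same simple vertices. A simple vertex cannot be refined, by stability. So we only have to exclude a marking $j$ which lies on a floor of $\Gamma$ and on a simple vertex $V'$ of $\Gamma'$. Such a $V'$ has a new edge $E$. Let $\psi_1$ send $V'$ to $v_j$ and all other vertices to $0$. Then $A_{\Gamma'}\psi_1$ has vanishing edge components. As $\Gamma$ is movable, $A_{\Gamma'}\psi_1=A_{\Gamma'}\psi_2$ for some $\psi_2$ pulled back from $\Gamma$. But $\psi_2$ takes the same value at both vertices of $E$, and $\psi_1$ does not. This contradicts the rigidity of $\Gamma'$, and proves the claim.

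It follows that $\phi_0+\delta\psi$ realizes $\Gamma'$ at $(p,\delta\eps)$ for all small $\delta>0$. By Proposition \ref{prop_shape}, $\Gamma'=\fD_{\mathbf g}$ for a plane floor diagram $\fD$. Its new edges are exactly those whose length tends to $0$ with $\delta$, so they are determined by $\fD$.

Conversely, let $\fD$ be a plane floor diagram with realization $\phi_0+\delta\phi_1$, and let $\fD_{\mathbf g}$ have total genus $g$. By Lemma \ref{lem_limit}, contracting the edges whose length tends to $0$ gives one of the types $\Gamma$ in \eqref{eq_double}, with the same simple vertices, and $\phi_1$ is an $\eta$-solution. Counting automorphisms, \eqref{eq_double} becomes
\[
N_g\,t^k=\sum_\fD\frac1{|\Aut\fD|}\sum_{g(\mathbf g)=g}I(\fD_{\mathbf g}).
\]
The result now follows from Theorem \ref{thm_key}.
\end{proof}

\section{Products and comparison with surfaces}\label{sec_products}

\subsection{Primary invariants of $F\times\PP^1$}

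Let $\kappa=0$, so that $X=F\times\PP^1$. Given $\alpha_1,\dots,\alpha_n\in H^*_{\C^*}(\PP^1,\Q)$, let $N_g(\alpha)\in\Q[t]$ be the integral \eqref{eq_N} with the insertions $[Z_j]\times\alpha_j$, where now $[Z_j]\in H^*(F,\Q)$. For a plane floor diagram $\fD$, put
\[
w_\fD(\alpha)=\prod_{W\text{ wall}}\ \int_{\PP^1}c_1(T_{\PP^1})^{g_W}\prod_{V_j\in W}\alpha_j\ \cdot\prod_{j:\,V_j\text{ floor}}\ \int_{\PP^1}\alpha_j .
\]

\begin{thm}\label{thm_product}
We have
\[
\sum_{g\geq0}N_g(\alpha)\,u^{2g-2+|\Delta|}
=u^{-2h}\sum_\fD w_\fD(\alpha)\,m_\fD(q)\,s^{2g_\fD-2+|\Delta|+2h}.
\]
\end{thm}

\begin{proof}
Both sides are $\Q[t]$-multilinear in the $\alpha_j$. After inverting $t$, we may assume that each $\alpha_j$ is $[0]$ or $[\infty]$. Since $\kappa=0$, the action is trivial on both fibers. We repeat the proof of Theorem \ref{thm_main} with the equations $x_j=0$ or $x_j=\infty$ in \eqref{eq_base}. Only \eqref{eq_reduced} changes. A wall with markings of both kinds gives an empty stack, and a wall over $\infty$ gives the factor $(-t)^{n_W-1+g_W}$. So $t^{e(\fD)}$ is replaced by $w_\fD(\alpha)$.
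\end{proof}

The classes $[Z_j]$ span $H^2(F,\Q)\oplus H^4(F,\Q)$. Insertions pulled back from $\PP^1$ are removed by the unit and divisor equations. So Theorem \ref{thm_product} covers all equivariant primary insertions at the interior markings.

\subsection{Floor diagrams of surfaces}\label{sec_surfaces}

The correspondence for surfaces appears in Theorem \ref{thm_main} in two ways.

\emph{Curves in a fiber.} Take $h=0$ and $n$ point conditions, and put $g_0=n+1-|\Delta|$. Then $k=n-1+g_0$, and
\[
N_g=\int_{[\overline M_{g,n}(F,\Delta)]^\virt}(-1)^{g-g_0}\lambda_{g-g_0}\prod_{j=1}^n\ev_j^*[\pt].
\]
A plane floor diagram is now a single wall, and $e(\fD)=k$ means that $g_\fD=g_0$. By Mikhalkin's description of tropical curves through generic points \cite[\S4]{Mik05}, these diagrams are the trivalent tropical curves of genus $g_0$ through $p$, and $m_\fD(q)$ is their Block--G\"ottsche multiplicity. So we recover \cite[Theorem 1]{Bou19}.

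For $\PP^2$ and Hirzebruch surfaces, with vertically stretched points, these tropical curves correspond to the marked floor diagrams of genus $g_0$, with multiplicity $\prod_E[w_E]_q^2$ \cite{BM08,BG}. After dividing by the permutations of equal ends, we obtain the formula of \cite[Theorem 5.12]{Bou21} for every $g_0$, with log invariants in place of relative ones. The two kinds of invariants agree by \cite[Theorem 7.1]{Bou21}.

\emph{Vertical diagrams.} Take $F=\PP^1\times\PP^1$ and $\kappa=(0,-a)$, so that $X=\PP^1\times\F_a$. Let $h\geq1$, and let $\Delta$ consist of vectors $(0,\pm1)$. Impose one point and $|\Delta|+2h-2$ curves $\PP^1\times\{\pt\}$, so that $k=0$.

The Newton polygons in the proof of Lemma \ref{lem_limit} are segments, so all edges are vertical. Since $k=0$ and $\fD$ is rigid, each wall is a single vertical segment or ray with one marking. Each floor carries exactly one marking, which fixes its height. There are therefore $h-1$ bounded walls. So $\fD$ is a marked floor diagram of genus $0$ in the sense of \cite{BM08}, with the same floors. A bounded wall of weight $w$ contributes $[w]_q^2/w^2$ to the first product in \eqref{eq_mult} and $w^2$ to the determinants. Hence $m_\fD(q)=\prod_E[w_E]_q^2$.

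\section{Application to $\PP^3$}\label{sec_P3}

Let $D_1,\dots,D_r$ be the components of $\partial X$, and let $\rho_1,\dots,\rho_r$ be the primitive generators of the corresponding rays.

\begin{prop}\label{prop_abs}
Suppose that $X$ is Fano. Let $\beta$ be a curve class of degree $h$ over $\PP^1$, with $b_i=\beta\cdot D_i\geq0$ for all $i$ and $-K_X\cdot\beta=2n>0$. Let $\Delta$ consist of $b_i$ copies of $\rho_i$ for each $i$, and let $Z_1,\dots,Z_n$ be points. Then $k=0$, and the ordinary Gromov--Witten invariants of $X$ are
\[
\langle\pt^n\rangle^X_{g,\beta}=\frac{N_g}{b_1!\cdots b_r!}.
\]
\end{prop}

\begin{proof}
We have $-K_X\cdot\beta=2h+\sum_ib_i$, so $k=0$. Blow up $X\times\A^1$ along the product of the ideals of the $D_i\times\{0\}$. Give the result the log structure of its special fiber only. This is a log smooth degeneration of $X$. Let $y_i$ be the piecewise linear function on the fan with $y_i(\rho_j)=\delta_{ij}$. The tropicalization of the special fiber is the region $\{y_i\leq1\text{ for all }i\}$, and its origin corresponds to $(X,\partial X)$. Put all the points on this component and apply the log degeneration formula \cite[Theorem B]{Ran}, subdividing as needed.

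Consider a contributing rigid tropical curve. Let $W$ be a connected component of the subgraph spanned by the vertices away from the origin. Let $v_1,\dots,v_l$ be the vectors of the edges going from the origin to $W$, so that $l\geq1$. Let $\beta_W$ be the projection to $X$ of the curve class of $W$. The strict transform $\widetilde D_i$ of $D_i\times\A^1$ has degree $D_i\cdot\beta_W+\sum_ay_i(v_a)$ on $W$. The first Chern class of the relative log tangent bundle is $-(K_X+\partial X)+\sum_i\widetilde D_i$. So gluing the vertices of $W$ gives a cycle of dimension
\[
-K_X\cdot\beta_W+\sum_{a=1}^l\sum_{i=1}^ry_i(v_a)+l\ \geq\ -K_X\cdot\beta_W+2l .
\]

This cycle carries no insertion. It enters the formula only through its pushforward to a birational model of a product of $l$ surfaces, so its dimension is at most $2l$. As $X$ is Fano, it follows that $\beta_W=0$, that each $v_a$ is some $\rho_i$, and that the cycle dominates the product. Since $\beta_W=0$, all $l$ contact points lie over the same point of $\PP^1$. Hence $l=1$.

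Write $v_1=\rho_i$. Each $\widetilde D_j$ is nef on curves contracted in $X$, and it has total degree $\delta_{ij}$ on $W$. By balancing, $y_j$ vanishes on $W$ for $j\neq i$, and $W$ is a path of weight one along $\rho_i$. So $W$ is a fiber of the $\PP^1$-bundle over $D_i$, with its contact point fixed. It contributes $1$ in genus $0$, and $0$ in positive genus because $\lambda_g^2=0$.

By connectedness there is a single vertex at the origin. It has class $\beta$ and $b_i$ free transverse contact points with $D_i$. The factorials are the automorphisms of the graph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_P3}]
Let $X$ be the blow-up of $\PP^3$ along a line $L$, with exceptional divisor $E$. It is Fano. It is the toric surface bundle with $F=\PP^2$ and $\kappa=(1,1)$, where the rays $(1,0)$ and $(0,1)$ correspond to two general planes and the ray $(-1,-1)$ corresponds to $E$. Let $\beta$ be the pullback of the class of degree $d$. Then $h=d$ and $\beta\cdot E=0$, and $\beta$ has degree $d$ on the two other boundary divisors. By Theorem \ref{thm_main} and Proposition \ref{prop_abs}, it suffices to show that
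\[
\langle\pt^{2d}\rangle^{\PP^3}_{g,d}=\langle\pt^{2d}\rangle^X_{g,\beta}.
\]

Degenerate $\PP^3$ to the normal cone of $L$, keep the points on $X$, and apply \cite{Li}. Consider a connected curve in the other component, of degree $a\geq0$ over $L$, with $l\geq1$ contact points of total order $b\geq l$. Its virtual dimension is $4a+2b+l>2l$, so it cannot contribute. Thus the left-hand side equals the invariant of $X$ relative to $E$ in the class $\beta$.

Now degenerate $X$ to the normal cone of $E$. The dimension count of Proposition \ref{prop_abs} shows that only fibers of weight one can appear in the other component. There are none, because $\beta\cdot E=0$. So the right-hand side equals the same relative invariant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} D. Abramovich and Q. Chen, \emph{Stable logarithmic maps to Deligne--Faltings pairs II}, Asian J. Math. 18 (2014).

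\bibitem{ACGS} D. Abramovich, Q. Chen, M. Gross and B. Siebert, \emph{Decomposition of degenerate Gromov--Witten invariants}, Compos. Math. 156 (2020).

\bibitem{AK} D. Abramovich and K. Karu, \emph{Weak semistable reduction in characteristic 0}, Invent. Math. 139 (2000).

\bibitem{AMW} D. Abramovich, S. Marcus and J. Wise, \emph{Comparison theorems for Gromov--Witten invariants of smooth pairs and of degenerations}, Ann. Inst. Fourier 64 (2014).

\bibitem{AW} D. Abramovich and J. Wise, \emph{Birational invariance in logarithmic Gromov--Witten theory}, Compos. Math. 154 (2018).

\bibitem{AB} H. Arg\"uz and P. Bousseau, \emph{BPS polynomials and Welschinger invariants}, arXiv:2506.02770.

\bibitem{BG} F. Block and L. G\"ottsche, \emph{Refined curve counting with tropical geometry}, Compos. Math. 152 (2016).

\bibitem{Blo} T. Blomme, \emph{Floor diagrams and enumerative invariants of line bundles over an elliptic curve}, Compos. Math. 159 (2023).

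\bibitem{Bou19} P. Bousseau, \emph{Tropical refined curve counting from higher genera and lambda classes}, Invent. Math. 215 (2019); arXiv:1706.07762.

\bibitem{Bou21} P. Bousseau, \emph{Refined floor diagrams from higher genera and lambda classes}, Selecta Math. 27 (2021); arXiv:1904.10311.

\bibitem{BM07} E. Brugall\'e and G. Mikhalkin, \emph{Enumeration of curves via floor diagrams}, C. R. Math. Acad. Sci. Paris 345 (2007).

\bibitem{BM08} E. Brugall\'e and G. Mikhalkin, \emph{Floor decompositions of tropical curves: the planar case}, Proceedings of the G\"okova Geometry-Topology Conference 2008, 64--90.

\bibitem{CK} A. Cela and S. Koyama, \emph{Genus one correspondence between tropical and algebraic curves}, arXiv:2607.06426.

\bibitem{DH} Y. Ding and J. Hu, \emph{Refined floor diagrams relative to a conic and Caporaso--Harris type formula}, arXiv:2509.06004.

\bibitem{DN} Y. Ding and D. Ni, \emph{Universal polynomials for Gromov--Witten invariants on toric surfaces}, arXiv:2610.35122.

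\bibitem{FS} S. A. Filippini and J. Stoppa, \emph{Block--G\"ottsche invariants from wall-crossing}, Compos. Math. 151 (2015).

\bibitem{GPS} M. Gross, R. Pandharipande and B. Siebert, \emph{The tropical vertex}, Duke Math. J. 153 (2010).

\bibitem{GS} M. Gross and B. Siebert, \emph{Logarithmic Gromov--Witten invariants}, J. Amer. Math. Soc. 26 (2013).

\bibitem{HHS} L. Herr, D. Holmes and P. Spelier, \emph{Splitting and loop theorems in logarithmic Gromov--Witten theory}, arXiv:2608.24718.

\bibitem{Koy} S. Koyama, \emph{Elliptic curve counting in toric threefolds: virtual, enumerative, and tropical}, arXiv:2608.05486.

\bibitem{Li} J. Li, \emph{A degeneration formula of GW-invariants}, J. Differential Geom. 60 (2002).

\bibitem{MW} S. Marcus and J. Wise, \emph{Logarithmic compactification of the Abel--Jacobi section}, Proc. Lond. Math. Soc. 121 (2020).

\bibitem{MR} D. Maulik and D. Ranganathan, \emph{The GW/PT conjectures for toric pairs}, arXiv:2603.07772.

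\bibitem{Mik05} G. Mikhalkin, \emph{Enumerative tropical algebraic geometry in $\R^2$}, J. Amer. Math. Soc. 18 (2005).

\bibitem{Mik17} G. Mikhalkin, \emph{Quantum indices and refined enumeration of real plane curves}, Acta Math. 219 (2017).

\bibitem{Par} B. Parker, \emph{Three dimensional tropical correspondence formula}, Comm. Math. Phys. 353 (2017); arXiv:1608.02306.

\bibitem{Ran} D. Ranganathan, \emph{Logarithmic Gromov--Witten theory with expansions}, Algebr. Geom. 9 (2022).

\bibitem{RUK} D. Ranganathan and A. Urundolil Kumaran, \emph{Logarithmic Gromov--Witten theory and double ramification cycles}, J. Reine Angew. Math. 809 (2024); arXiv:2212.11171.

\bibitem{RW} D. Ranganathan and J. Wise, \emph{Rational curves in the logarithmic multiplicative group}, Proc. Amer. Math. Soc. 148 (2020).

\bibitem{Wu} Y. Wu, \emph{Splitting of Gromov--Witten invariants with toric gluing strata}, arXiv:2103.14780.

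\end{thebibliography}

\end{document}
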